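\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\CC{\mathbb{C}}
\def\CCI{\hat{\mathbb{C}}}
\def\NN{\mathbb{N}}
\def\g{\gamma}
\def\G{\Gamma}
\def\GN{\Gamma^{\mathbb{N}}}
\def\Kh{\hat{K}}
\def\ve{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{Semi-hyperbolic postcritically bounded polynomial semigroups:
a short proof of Sumi's classification\footnote{Mathematics Subject
Classification: 37F10, 30D05. Keywords: polynomial semigroup, random complex
dynamics, Julia set, John domain, quasicircle.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H.~Sumi divided the compactly generated, postcritically bounded,
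\mbox{(semi-)}hyperbolic polynomial semigroups into three classes. In one of
them, a random Julia set is almost surely a Jordan curve whose outside is a John
domain and whose inside is not. We prove this classification in full, starting
from the definition of semi-hyperbolicity and using only classical function
theory and plane topology. The method is to lift paths; no quasiconformal surgery
is needed. It also shows that the Julia set of a sequence is a quasicircle
exactly when every sequence in the closure of its shift orbit has a Jordan curve
as its Julia set.
\end{abstract}

\section{Introduction}

A {\bf polynomial semigroup} is a set of non-constant polynomials, acting on the
Riemann sphere $\CCI$, which is closed under composition. The Fatou--Julia theory
of such semigroups goes back to Hinkkanen and Martin \cite{HM} and to Gong and
Ren \cite{GR}. It is closely tied to random iteration, studied by Forn\ae ss and
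Sibony \cite{FS}, in which a new generator is drawn at each step. We recall the
basic notions. Discs $D(z,r)$, distances and diameters are Euclidean unless we
say otherwise.

\begin{df}
Let $G$ be a polynomial semigroup. Its {\bf Fatou set} $F(G)$ is the largest open
subset of $\CCI$ on which $G$ is normal, and $J(G):=\CCI\setminus F(G)$ is its
{\bf Julia set}. Let $P(G)$ be the closure in $\CCI$ of the set of critical values
of elements of $G$. We call $G$
\begin{enumerate}
\item {\bf postcritically bounded} if $P^{\ast}(G):=P(G)\setminus\{\infty\}$ is
bounded;
\item {\bf hyperbolic} if $P(G)\subset F(G)$;
\item {\bf semi-hyperbolic} if there are $N\in\NN$ and $\delta_{0}>0$ such that
$\deg(g:W\to B)\le N$ whenever $g\in G$, $B$ is a spherical disc of radius
$\delta_{0}$ centered on $J(G)$, and $W$ is a component of $g^{-1}(B)$.
\end{enumerate}
A hyperbolic semigroup is semi-hyperbolic, with $N=1$.
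\end{df}

Sumi \cite{SIII} classified the postcritically bounded, (semi-)hyperbolic
semigroups generated by a compact family $\G$, according to the shape of the Julia
sets $J_{\g}$ of the sequences $\g\in\GN$ (Theorems~\ref{main1} and \ref{main2}
below). His proof imports the continuity of $\g\mapsto J_{\g}$ and the existence
of an attractor from \cite{S1}, and the John property of the basin of infinity
from \cite{S4}. It also uses potential theory and the density of repelling fixed
points. Quasicircles are then produced by a fiberwise quasiconformal surgery. They
are excluded by pulling back a pair of external rays along a periodic sequence and
following the resulting pinch into nearby Julia sets. The sequel \cite{SII}, which
refines the result when $J(G)$ is disconnected, builds on these tools.

Here we give a proof which takes none of this as input. The key is the following
pair of statements about the union $U_{\g}$ of the bounded components of
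$\CC\setminus J_{\g}$.
\begin{itemize}
\item[(I)] If $U_{\g}$ is a domain for all $\g$ in a compact shift-invariant set,
then these domains are uniformly John (Proposition~\ref{john}). The same
argument covers the basins of infinity, so it replaces both the surgery and the
theorem from \cite{S4}.
\item[(II)] If $U_{\g}$ is a John domain, then $U_{\omega}$ is a domain for every
limit $\omega$ of shifts of $\g$ (Proposition~\ref{converse}). This replaces the
pinching construction. Indeed a typical $\g$ has a dense orbit, so one bad
$\omega$ prevents $U_{\g}$ from being John.
\end{itemize}
Together they determine exactly which $J_{\g}$ are quasicircles
(Theorem~\ref{main3}). To our knowledge this criterion is new in this generality.
For hyperbolic semigroups with two generators and disconnected Julia set, the sets
$J_{\g}$ were classified in \cite{SII}.

Several ingredients come from earlier work. Lemma~\ref{dist} is a form of the
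distortion lemma of Carleson, Jones and Yoccoz \cite{CJY}, who first linked
semi-hyperbolicity with John domains. Lemmas~\ref{trap} and \ref{shrink} give
direct proofs, in our setting, of facts of the kind established in \cite{S1}.
For a single rational map, Mihalache \cite{Mi} built John arcs by concatenating
lifted arcs, and estimated them with exponential shrinking and the quasihyperbolic
metric. We use the same kind of arcs but only count their pieces. Br\"uck
\cite{Br} obtained quasicircles for sequences $z^{2}+c_{n}$ with
$\sup|c_{n}|<1/4$ by showing that both sides are John domains; see also
\cite{Se,C}. Lemmas~\ref{basic}, \ref{jordan} and \ref{recur} and the two
Riemann--Hurwitz counts in Section~\ref{Proofs} adapt elementary arguments of
\cite{SIII}.

Section~\ref{Main} contains the statements, Section~\ref{Tools} the tools, and
Section~\ref{Proofs} the proofs. Section~\ref{Const} works out an example.

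\section{Main results}\label{Main}

Let $\mathrm{Poly}_{\deg\ge2}$ be the space of polynomials of degree at least two,
with the topology of uniform convergence on $\CCI$ in the spherical metric. Thus
the degree is locally constant, and in each degree convergence means convergence
of the coefficients. Throughout, $\G$ is a non-empty compact subset of
$\mathrm{Poly}_{\deg\ge2}$ and $G$ is the semigroup generated by $\G$. We give
$\GN$ the product topology and denote the shift by $\sigma$.

\begin{df}
For $\g=(\g_{1},\g_{2},\ldots)\in\GN$ put
$f_{\g,n}:=\g_{n}\circ\cdots\circ\g_{1}$ and $f_{\g,0}:=\mathrm{Id}$. Let $F_{\g}$
be the largest open subset of $\CCI$ on which $\{f_{\g,n}\}_{n}$ is normal, and let
$J_{\g}:=\CCI\setminus F_{\g}$. Let $A_{\g}$ be the set of $z\in\CCI$ with
$f_{\g,n}(z)\to\infty$, let $K_{\g}$ be the set of $z\in\CC$ for which
$\{f_{\g,n}(z)\}_{n}$ is bounded, and let $U_{\g}:=\inte K_{\g}$. We write
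$J_{\beta}<J_{\alpha}$ if $J_{\beta}$ lies in a bounded component of
$\CC\setminus J_{\alpha}$.
\end{df}

\begin{df}
A domain is a non-empty connected open set. A domain $\Omega\subset\CCI$ with
$\partial\Omega\subset\CC$ is a {\bf John domain}, with constant $c>0$, if it has a
center $z_{0}\in\Omega$ (equal to $\infty$ if $\infty\in\Omega$) to which each
$z\in\Omega\cap\CC$ is joined by an arc $\xi\subset\Omega$ satisfying
\[
\dist(w,\partial\Omega)\ge c|w-z|\qquad(w\in\xi\cap\CC).
\]
We call $\xi$ a John arc. It is enough to find a path with this property, since a
path contains an arc with the same ends. A {\bf $K$-quasicircle} is the image of a
circle under a $K$-quasiconformal homeomorphism of $\CCI$.
\end{df}

\begin{df}
We call ${\cal U}\subset\GN$ {\bf typical} if it is a residual Borel set and has
measure one for $\bigotimes_{j=1}^{\infty}\tau$ whenever $\tau$ is a Borel
probability measure on $\mathrm{Poly}_{\deg\ge2}$ with support $\G$. We consider the
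following property of $\g\in\GN$.
\begin{itemize}
\item[$(\ast)$] $J_{\g}$ is a Jordan curve and is not a quasicircle, $A_{\g}$ is a
John domain, and the bounded component of $F_{\g}$ is not a John domain.
\end{itemize}
\end{df}

The main theorem is the semi-hyperbolic classification.

\begin{thm}[Sumi \cite{SIII}]\label{main1}
If $G$ is postcritically bounded and semi-hyperbolic, then exactly one of the
following holds.
\begin{enumerate}
\item $G$ is hyperbolic, and all $J_{\g}$, $\g\in\GN$, are $K$-quasicircles for a
single $K\ge1$.
\item Property $(\ast)$ holds on a typical set. The $\g$ for which $J_{\g}$ is not a
Jordan curve are dense in $\GN$. There are $\alpha,\beta\in\GN$ with
$J_{\beta}<J_{\alpha}$.
\item The $\g$ for which $J_{\g}$ is not a Jordan curve are dense in $\GN$. We have
$J_{\alpha}\cap J_{\beta}\ne\emptyset$ for all $\alpha,\beta\in\GN$, and $J(G)$ is
arcwise connected.
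\end{enumerate}
\end{thm}

In particular, statement 1 or 2 holds when $J(G)$ is disconnected. Under
hyperbolicity the classification takes the following form.

\begin{thm}[Sumi \cite{SIII}]\label{main2}
If $G$ is postcritically bounded and hyperbolic, then exactly one of the following
holds.
\begin{enumerate}
\item All $J_{\g}$, $\g\in\GN$, are $K$-quasicircles for a single $K\ge1$.
\item Property $(\ast)$ holds on a typical set. The $\g$ for which $J_{\g}$ is a
quasicircle are dense in $\GN$, and so are the $\g$ for which $F_{\g}$ has infinitely
many bounded components.
\item Every $F_{\g}$ has infinitely many bounded components. We have
$J_{\alpha}\cap J_{\beta}\ne\emptyset$ for all $\alpha,\beta\in\GN$, and $J(G)$ is
arcwise connected.
\end{enumerate}
\end{thm}

On the way we obtain a criterion for individual sequences.

\begin{thm}\label{main3}
Let $G$ be postcritically bounded and semi-hyperbolic. For $\g\in\GN$ the following
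are equivalent.
\begin{enumerate}
\item $J_{\g}$ is a quasicircle.
\item $U_{\g}$ is a John domain.
\item $J_{\omega}$ is a Jordan curve for every
$\omega\in\overline{\{\sigma^{n}\g\mid n\ge0\}}$.
\end{enumerate}
\end{thm}

\section{Tools}\label{Tools}

From now on $G$ is postcritically bounded and semi-hyperbolic.

\subsection{Classical facts}

Besides textbook theorems, which we quote by name, we use the following. None of
them concerns dynamics.
\begin{itemize}
\item[(C1)] Let $g$ be a non-constant polynomial. A path in $\CC$ has a lift under
$g$, not necessarily unique, from any preimage of its initial point. If a bounded
Jordan domain $D$ contains all finite critical values of $g$, then $g^{-1}(D)$ is a
Jordan domain.
\item[(C2)] A simply connected John domain has locally connected boundary
\cite[page 26]{NV}.
\item[(C3)] Both sides of a quasicircle in $\CC$ are John domains
\cite[Theorem 9.3]{NV}.
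\item[(C4)] (Ahlfors; see \cite[Chapter II, \S8]{LV}.) If any two points $x,y$ of a
Jordan curve in $\CC$ bound a subarc of diameter at most $M|x-y|$, then the curve is
a $K$-quasicircle, where $K$ depends only on $M$.
\end{itemize}
The converse of (C3) is also well known. We include a proof because we need the
dependence of the constants.

\begin{lem}\label{twosided}
If both sides of a Jordan curve $J\subset\CC$ are John domains with constant $c$,
then $J$ is a $K$-quasicircle, where $K$ depends only on $c$.
\end{lem}
\begin{proof}
Let $x,y\in J$ be distinct. By (C4), it suffices to show that one of the two arcs of
$J\setminus\{x,y\}$ stays within distance $(1+1/c)|x-y|$ of $x$. Otherwise there
are points $u,v$, one on each arc, which are farther from $x$. For $w$ on the
segment $[x,y]$ and $z$ near $u$ or $v$, we have $c|w-z|>|x-y|\ge\dist(w,J)$. Hence
John arcs starting near $u$ or $v$ miss $[x,y]$. By the Schoenflies theorem, $u$
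and $v$ are accessible from both sides of $J$. Going through the centers, we find
in each side a crosscut from $u$ to $v$ which misses $[x,y]$. This is impossible,
since the union of two such crosscuts separates $x$ from $y$.
\end{proof}

\subsection{Fundamental properties of fiberwise Julia sets}

Since $\G$ is compact, we can fix $R>0$ such that
\begin{equation}\label{escape}
|h(z)|\ge2|z|\qquad(h\in\G,\ |z|\ge R/2).
\end{equation}
Then $K_{\g}=\bigcap_{n}f_{\g,n}^{-1}(\overline{D(0,R)})\subset D(0,R/2)$ and
$A_{\g}=\CCI\setminus K_{\g}$. Thus $\{(\g,z)\mid z\in K_{\g}\}$ is compact and
$\{(\g,z)\mid z\in A_{\g}\}$ is open. By Montel's theorem
$J_{\g}=\partial K_{\g}=\partial A_{\g}$, so $F_{\g}=A_{\g}\cup U_{\g}$. We have
$f_{\g,n}^{-1}(K_{\sigma^{n}\g})=K_{\g}$, and since polynomials are open maps, the
same holds with $A$, $U$ or $J$ in place of $K$.

\medskip\noindent{\bf Notation:} We put $P:=P^{\ast}(G)$,
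$d_{\g}(z):=\dist(z,J_{\g})$, and
\[
\Kh:=\bigcap_{\g\in\GN}K_{\g},\qquad X:=\overline{D(0,R)}\setminus\inte\Kh .
\]
The sets $P$, $\Kh$ and $\inte\Kh$ are forward invariant under $G$. As $P$ is
bounded, $\emptyset\ne P\subset\Kh$. The compact set $X$ contains every $J_{\g}$, and
$g^{-1}(X)\subset X$ for $g\in G$.

\begin{lem}\label{basic}
\begin{enumerate}
\item Each $A_{\g}$ is a simply connected domain. Hence $J_{\g}$ is connected, and
the components of $U_{\g}$ are simply connected and are the bounded components of
$F_{\g}$.
\item $\Kh\cap F(G)=\inte\Kh$, and $X$ is connected.
\item There are $N\in\NN$ and $\delta\in(0,R/4)$ such that
$\deg(g:W\to D(x,4\delta))\le N$ for all $x\in X$, $g\in G$, and all components $W$
of $g^{-1}(D(x,4\delta))$.
\end{enumerate}
\end{lem}
\begin{proof}
1. By (C1), the sets $f_{\g,n}^{-1}(\CCI\setminus\overline{D(0,R)})$ are Jordan
domains. They increase to $A_{\g}$.

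2. Montel's theorem gives $\inte\Kh\subset F(G)$. If $z\in\Kh\cap F(G)$, then by
equicontinuity $G$ maps a neighborhood of $z$ into $D(0,R)$, so $z\in\inte\Kh$. Next,
a point of $\overline{D(0,R)}\setminus\Kh$ lies in some $A_{\g}$, so it is joined to
$\partial D(0,R)$ by a path in $\overline{D(0,R)}\setminus\Kh$. This set is therefore
connected, and $X$ is its closure.

3. A point of $X\cap P$ lies in $\Kh\setminus\inte\Kh\subset J(G)$, where
semi-hyperbolicity applies. A small disc about a point of $X\setminus P$ has only
univalent pullbacks. Now use a Lebesgue number of the resulting cover of $X$.
\end{proof}

We fix these $N$ and $\delta$, and define the compact sets
\[
Y:=\{z\in\CC\mid\dist(z,X)\le\delta\},\qquad
T:=\{z\in\Kh\mid\dist(z,X)\ge\delta\}\subset\inte\Kh .
\]

\subsection{Lifting paths}

For $g\in G\cup\{\mathrm{Id}\}$, $z\in\CC$ and $s>0$, let $r_{g}(z,s)$ be the largest
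$r$ such that $g(D(z,r))\subset D(g(z),s)$. The Schwarz lemma gives
\begin{equation}\label{schwarz}
r_{g}(z,ts)\ge t\,r_{g}(z,s)\qquad(0<t\le1).
\end{equation}

\begin{lem}[cf.\ \cite{CJY}]\label{dist}
There is a function $\eta:(0,1)\to(0,\infty)$, with $\eta(t)\to0$ as $t\to0$, which
has the following property. Let $g\in G\cup\{\mathrm{Id}\}$, $g(z)\in Y$ and
$0<s\le3\delta$. If $E\ni z$ is connected and $g(E)\subset\overline{D(g(z),ts)}$,
then $\diam E\le\eta(t)\,r_{g}(z,s)$.
\end{lem}
\begin{proof}
The component $W$ of $g^{-1}(D(g(z),s))$ containing $E$ is simply connected by the
maximum principle, and $\dist(z,\partial W)=r_{g}(z,s)$. Let $\varphi:D(0,1)\to W$ be
conformal with $\varphi(0)=z$. Then $(g\circ\varphi-g(z))/s$ is a Blaschke product
with at most $N$ factors. At each point of $\varphi^{-1}(E)$, some factor has modulus
at most $t^{1/N}$. So this connected set, which contains $0$, is covered by $N$
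closed hyperbolic discs of radius $\ell:=2\tanh^{-1}(t^{1/N})$. It therefore lies in
$\overline{D(0,u)}$, where $u:=\tanh(N\ell)$. By Koebe's growth and one-quarter
theorems we may take $\eta(t):=8u/(1-u)^{2}$.
\end{proof}

\begin{df}
An {\bf $L$-path} is a path in $Y$ which is a concatenation of at most $L$ paths,
its pieces, each of diameter at most $\delta$. Constant paths are allowed.
\end{df}

\begin{lem}\label{chain}
For each $L\in\NN$ there is a constant $C_{L}$ with the following property. If
$g\in G\cup\{\mathrm{Id}\}$ and $\xi$ is a lift of an $L$-path under $g$, then
$\diam\xi\le C_{L}\,r_{g}(w,\delta)$ for every $w\in\xi$.
\end{lem}
\begin{proof}
Let $z,z'$ lie on the lift $\xi'$ of one piece. The set
$E:=\xi'\cup D(z',r_{g}(z',\delta))$ is connected, and
$g(E)\subset\overline{D(g(z),2\delta)}$. Lemma~\ref{dist} with $s=3\delta$ and
(\ref{schwarz}) give $\diam E\le C\,r_{g}(z,\delta)$, where $C:=1+3\eta(2/3)$. Thus
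both $\diam\xi'$ and $r_{g}(z',\delta)$ are at most $C\,r_{g}(z,\delta)$. Starting at
$w$ and passing from piece to piece, we see that $C_{L}:=LC^{L}$ works.
\end{proof}

\begin{lem}\label{trap}
We have $J_{\g}=\bigcap_{n\ge0}f_{\g,n}^{-1}(X)$ for each $\g\in\GN$. Consequently:
\begin{enumerate}
\item $U_{\g}=\bigcup_{n\ge0}f_{\g,n}^{-1}(\inte\Kh)$, and $\{(\g,z)\mid z\in U_{\g}\}$
is open;
\item if some $U_{\g}$ is non-empty, then $U_{\omega}\ne\emptyset$ and
$J_{\omega}=\partial U_{\omega}$ for all $\omega\in\GN$;
\item $J(G)=\bigcup_{\g\in\GN}J_{\g}$.
\end{enumerate}
\end{lem}
\begin{proof}
The inclusion $\subset$ is clear. Suppose that $f_{\g,n}(z)\in X$ for all $n$, so that
$z\in K_{\g}$. As $X$ is compact and connected, there is an $L$ such that each point
of $X$ is joined to the point $R\in X$ by a polygonal $L$-path. Take such a path from
$f_{\g,n}(z)$ and lift it under $f_{\g,n}$, starting at $z$. The lift ends at a point
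$z_{n}\in A_{\g}$, and Lemma~\ref{chain} gives $|z-z_{n}|\le C_{L}r_{n}$, where
$r_{n}:=r_{f_{\g,n}}(z_{n},\delta)$. By (\ref{escape}) and $\delta<R/4$, an orbit
visits $D(R,\delta)$ at most once. So the discs $D(z_{n},r_{n})\subset D(0,2R)$ are
pairwise disjoint, and $r_{n}\to0$. Hence $z\in K_{\g}\cap\overline{A_{\g}}=J_{\g}$.

Statement 1 is now immediate. In statement 2 we have $\inte\Kh\ne\emptyset$. On an
open set which misses $U_{\omega}$, the maps $f_{\omega,n}$ omit $\inte\Kh$, so such a
set misses $J_{\omega}$ by Montel's theorem. For statement 3, note that
$\bigcup_{\g}J_{\g}$ is an infinite subset of $J(G)$. It is the projection of the
compact set $\{(\g,z)\mid z\in J_{\g}\}$, so it is closed. It is backward invariant,
because $h^{-1}(J_{\g})=J_{(h,\g_{1},\g_{2},\ldots)}$ for $h\in\G$. By Montel's theorem
its complement lies in $F(G)$.
\end{proof}

\begin{lem}\label{shrink}
There are numbers $\ve_{n}\to0$ such that, for all $\g$ and $n$, every lift of a
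$1$-path under $f_{\g,n}$ has diameter at most $\ve_{n}$ and lies in
$\{z\mid\dist(z,X)\le\ve_{n}\}$. In particular,
\begin{equation}\label{near}
f_{\g,n}(z)\in Y\ \Longrightarrow\ \dist(z,X)\le\ve_{n}.
\end{equation}
If $z\in F_{\g}$, then $f_{\g,n}(z)\notin Y$ for all large $n$. If $z\in U_{\g}$, then
$f_{\g,n}(z)\in T$ for all large $n$.
\end{lem}
\begin{proof}
Extend the $1$-path by a shortest segment to $X$, and extend the lift accordingly.
We get a lift of a $2$-path which ends in $f_{\g,n}^{-1}(X)\subset X$. By
Lemma~\ref{chain}, the bounds hold with
\[
\ve_{n}:=C_{2}\sup\{r_{f_{\g,n}}(x,\delta)\mid\g\in\GN,\ f_{\g,n}(x)\in X\}.
\]
Suppose that $\ve_{n}\not\to0$. Then there are $r>0$, $n_{k}\to\infty$, $\g^{k}\to\g$
and $x_{k}\to x$ such that $f_{\g^{k},j}(x_{k})\in X$ and
$f_{\g^{k},j}(D(x_{k},r))\subset D(0,2R)$ for $j=n_{k}$. Since $X$ and $D(0,2R)$ are
backward invariant, the same holds for all $j\le n_{k}$. Fix $j$ and let
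$k\to\infty$. We get $f_{\g,j}(x)\in X$ for all $j$, and $D(x,r)\subset K_{\g}$. By
Lemma~\ref{trap}, $x\in J_{\g}\cap U_{\g}$, which is absurd.

If $z\in F_{\g}$, then $f_{\g,j}(z)\notin X$ for some $j$. The last two assertions
follow by applying (\ref{near}) to this point and the sequence $\sigma^{j}\g$.
\end{proof}

\section{Proofs of the main results}\label{Proofs}

We begin with statement (I) of the introduction. The John arcs are built by
repeatedly lifting a path and adding $L$ new pieces. Each lift halves the number of
pieces, so that number never exceeds $2L$.

\begin{prop}\label{john}
\begin{enumerate}
\item The $A_{\g}$, $\g\in\GN$, are John domains with a common constant.
\item Let $\Lambda\subset\GN$ be non-empty and compact, with
$\sigma(\Lambda)\subset\Lambda$. If $U_{\g}$ is a domain for each $\g\in\Lambda$, then
these are John domains with a common constant.
\end{enumerate}
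\end{prop}
\begin{proof}
For statement 1, put $\Lambda:=\GN$, $\Omega_{\g}:=A_{\g}$ and $p:=2R$. For statement 2,
put $\Omega_{\g}:=U_{\g}$ and choose $p\in T$; this set is non-empty by
Lemma~\ref{shrink}. Let $V:=\{z\mid\dist(z,X)<\delta\}$. In both cases
$p\in\Omega_{\g}\setminus V$ and $\partial\Omega_{\g}=J_{\g}$ for all $\g\in\Lambda$. Fix
$m\ge1$ with $\ve_{m}\le\delta/2$.

\smallskip\noindent Step 1: Points far from the Julia set. The set of
$(\g,z)\in\Lambda\times\overline{D(0,2R)}$ with $f_{\g,m}(z)\notin V$ is compact. It is
covered by the disjoint open sets $\{z\in A_{\g}\}$ and $\{z\in U_{\g}\}$. Hence
\[
S:=\{(\g,z)\mid\g\in\Lambda,\ z\in\Omega_{\g},\ |z|\le2R,\ f_{\g,m}(z)\notin V\}
\]
is compact. For $(\g,z)\in S$, join $z$ to $p$ by a polygonal path in
$\Omega_{\g}\cap\CC$. Some neighborhood of this path lies in $\Omega_{\g'}$ for all $\g'$
near $\g$. By compactness, there are $L\in\NN$ and $\ve\in(0,\delta)$ such that for every
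$(\g,z)\in S$ we have a polygonal path $\lambda(\g,z)\subset\Omega_{\g}$ from $z$ to $p$,
of length at most $L\delta$, on which $d_{\g}\ge\ve$.

\smallskip\noindent Step 2: Points near the Julia set. We prove the following.

\smallskip\noindent Claim: For $\g\in\Lambda$ and $z\in\Omega_{\g}\cap V$, there is a
$2L$-path $\xi\subset\Omega_{\g}$ from $z$ to a point outside $V$ such that each initial
part $\xi[z,w]$ of $\xi$ satisfies, for some $n\ge0$,
\begin{equation}\label{good}
f_{\g,n}\circ\xi[z,w]\ \mbox{is a $2L$-path}\quad\mbox{and}\quad
d_{\sigma^{n}\g}(f_{\g,n}(w))\ge\ve .
\end{equation}

We use induction on the least $k\ge1$ with $f_{\g,km}(z)\notin V$, which exists by
Lemma~\ref{shrink}. If $k=1$, then $(\g,z)\in S$, and we follow $\lambda(\g,z)$ until it
first leaves $V$. This is an $L$-path, and (\ref{good}) holds with $n=0$.

If $k>1$, take the $2L$-path given by the induction hypothesis for
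$(\sigma^{m}\g,f_{\g,m}(z))$, and lift it under $f_{\g,m}$, starting at $z$. By
Lemma~\ref{shrink}, the lifted pieces lie in $V$ and have diameter at most $\delta/2$.
Merging them in pairs, we see that the lift is an $L$-path. The case $k=1$ applies
to its endpoint, and we append the $L$-path found in that case. On the appended part,
(\ref{good}) holds with $n=0$. On the lifted part it is inherited, with $n+m$ in place
of $n$. This proves the claim.

\smallskip\noindent Step 3: The John inequality. Let $w\in\xi$, and let $g=f_{\g,n}$ be as
in (\ref{good}). The disc $D(w,r_{g}(w,\ve))$ misses $J_{\g}$, since its image misses
$J_{\sigma^{n}\g}$. So Lemma~\ref{chain} and (\ref{schwarz}) give
\[
|w-z|\le C_{2L}\,r_{g}(w,\delta)\le C_{2L}\frac{\delta}{\ve}\,r_{g}(w,\ve)
\le C_{2L}\frac{\delta}{\ve}\,d_{\g}(w).
\]
The endpoint $z'$ of $\xi$ lies in $Y\setminus V$, so $(\g,z')\in S$ by (\ref{near}). We
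continue to $p$ along $\lambda(\g,z')$, where $|w-z|\le3L\delta$ and $d_{\g}(w)\ge\ve$. For
$z\in\Omega_{\g}\setminus V$ with $|z|\le2R$, we likewise have $(\g,z)\in S$, and we use
$\lambda(\g,z)$ alone. This proves statement 2.

For statement 1, we go on from $p$ to $\infty$ along the positive real axis, where
$d_{\g}(w)\ge|w|/2\ge|w-z|/4$. If $|z|>2R$, we use the radial half-line from $z$, on
which $d_{\g}(w)\ge|w-z|$.
\end{proof}

By (C2), every $J_{\g}$ is thus a locally connected continuum. In particular it is
arcwise connected.

\begin{lem}\label{jordan}
$J_{\g}$ is a Jordan curve if and only if $U_{\g}$ is a domain. In that case
$J_{\sigma\g}$ is also a Jordan curve.
\end{lem}
\begin{proof}
Necessity follows from the Jordan curve theorem. Suppose that $U_{\g}$ is a domain. By
Carath\'eodory's theorem, a conformal map $\psi:D(0,1)\to A_{\g}$ extends continuously to
the unit circle, which it maps onto $J_{\g}$. If two points of the circle have the same
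image $x$, then the images of the two radii form a Jordan curve in $A_{\g}\cup\{x\}$. The
two sectors between the radii are mapped into different sides of this curve. By the
reflection principle, $\psi$ is not constant on any arc of the circle. So both sides
meet $J_{\g}=\partial U_{\g}$, and hence both meet $U_{\g}$. This contradicts the
connectedness of $U_{\g}$. Thus $\psi$ is injective on the circle. The last assertion
follows from $U_{\sigma\g}=\g_{1}(U_{\g})$.
\end{proof}

We turn to statement (II). The point is that forward images of John arcs keep a
definite distance from the Julia set, and so survive in the limit.

\begin{prop}\label{converse}
If $U_{\g}$ is a John domain, then $U_{\omega}$ is a domain for every
$\omega\in\overline{\{\sigma^{n}\g\mid n\ge0\}}$.
\end{prop}
\begin{proof}
Let $U_{\g}$ have constant $c$ and center $z_{0}$, and fix $t\in(0,1)$ with $\eta(t)<c$.
Choose $n_{k}\ge0$ with $\omega^{k}:=\sigma^{n_{k}}\g\to\omega$, and put
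$g_{k}:=f_{\g,n_{k}}$. By Lemma~\ref{trap}, $U_{\omega}\ne\emptyset$. Let $a,b\in U_{\omega}$.
By the same lemma, there is an $s\in(0,\delta]$ such that
$D(a,2s)\cup D(b,2s)\subset U_{\omega^{k}}$ for all large $k$.

For such $k$, take $a_{k}\in g_{k}^{-1}(a)\subset U_{\g}$ and a John arc $\xi$ from $a_{k}$
to $z_{0}$. We claim that $d_{\omega^{k}}\ge ts$ on $g_{k}(\xi)$. If not, then for some
$w\in\xi$ a segment of length less than $ts$ joins $g_{k}(w)$ to $J_{\omega^{k}}$. Then
$g_{k}(w)\in Y$. Moreover $|g_{k}(w)-a|>s$, so $r_{g_{k}}(w,s)\le|w-a_{k}|$. A lift of the
segment joins $w$ to $J_{\g}$, and Lemma~\ref{dist} yields
\[
d_{\g}(w)\le\eta(t)\,r_{g_{k}}(w,s)<c|w-a_{k}|.
\]
This contradicts the choice of $\xi$, and proves the claim.

The same applies to $b$, and both image paths end at $g_{k}(z_{0})$. So $a$ and $b$ lie in
a continuum $E_{k}$ whose $ts$-neighborhood is contained in $K_{\omega^{k}}$. A subsequence
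of $\{E_{k}\}$ converges in the Hausdorff metric to a continuum $E$ containing $a$ and $b$.
Since $\{(\rho,z)\mid z\in K_{\rho}\}$ is closed, the $ts$-neighborhood of $E$ is contained
in $K_{\omega}$. Thus $E\subset U_{\omega}$, and $U_{\omega}$ is connected.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main3}:}
The implication $1\Rightarrow2$ is (C3), and $2\Rightarrow3$ follows from
Proposition~\ref{converse} and Lemma~\ref{jordan}. For $3\Rightarrow1$, apply
Proposition~\ref{john} with $\Lambda$ the orbit closure of $\g$, and then
Lemma~\ref{twosided}. \qed

\medskip
One more lemma is needed, to supply Jordan curves.

\begin{lem}\label{recur}
\begin{enumerate}
\item Let $D\supset P\cup T$ be a bounded Jordan domain. If $D\subset U_{\sigma^{n}\g}$ for
infinitely many $n$, then $J_{\g}$ is a Jordan curve.
\item Suppose that $P\cup T$ lies in one component of $U_{\alpha}$. Then $\alpha$ has an
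open neighborhood ${\cal O}$ such that $J_{\g}$ is a Jordan curve whenever
$\sigma^{n}\g\in{\cal O}$ for infinitely many $n$.
\item If in addition some $J_{\rho}$ is not a Jordan curve, then $(\ast)$ holds on a typical
set.
\end{enumerate}
\end{lem}
\begin{proof}
1. For each such $n$, the set $f_{\g,n}^{-1}(D)$ is a domain in $U_{\g}$, by (C1). By
Lemma~\ref{shrink}, it contains any two given points of $U_{\g}$ once $n$ is large. So
$U_{\g}$ is a domain, and Lemma~\ref{jordan} applies.

2. The component is simply connected, so it contains the closure of a Jordan domain
$D\supset P\cup T$. The set ${\cal O}:=\{\omega\mid\overline{D}\subset U_{\omega}\}$ is open by
Lemma~\ref{trap}, and statement 1 applies.

3. Let ${\cal U}$ be the set of sequences whose shift orbit visits every non-empty open
subset of $\GN$ infinitely often. It suffices to test a countable base of non-empty open
cylinders $B=B_{1}\times\cdots\times B_{l}\times\G\times\G\times\cdots$. Each set
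$\bigcup_{n\ge k}\sigma^{-n}(B)$ is open and dense, so ${\cal U}$ is a residual $G_{\delta}$
set. If $\tau$ has support $\G$, then the events $\sigma^{jl}\g\in B$, $j\in\NN$, are
independent and have the same positive probability. By the Borel--Cantelli lemma,
${\cal U}$ is typical.

Let $\g\in{\cal U}$. Then $J_{\g}$ is a Jordan curve by statement 2, and $A_{\g}$ is a John
domain by Proposition~\ref{john}. The orbit closure of $\g$ contains $\rho$. So by
Theorem~\ref{main3}, $J_{\g}$ is not a quasicircle and $U_{\g}$ is not a John domain.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main1}:}
The three statements exclude one another, since quasicircles are Jordan curves and
$J_{\beta}<J_{\alpha}$ implies $J_{\alpha}\cap J_{\beta}=\emptyset$. We show that one of them
holds.

\smallskip\noindent Case 1: Every $J_{\g}$ is a Jordan curve. By Proposition~\ref{john} with
$\Lambda=\GN$ and Lemma~\ref{twosided}, these curves are $K$-quasicircles for a single $K$.
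It remains to show that $G$ is hyperbolic. For $h\in\G$ and $\omega\in\GN$, the map
$h:U_{(h,\omega_{1},\omega_{2},\ldots)}\to U_{\omega}$ is a proper map of degree $\deg h$
between simply connected domains. By the Riemann--Hurwitz formula, its domain contains all
$\deg h-1$ finite critical points of $h$, counted with multiplicity. Hence the compact set
$Z$ of finite critical values of elements of $\G$ satisfies
\[
Z\subset\bigcap_{\omega\in\GN}U_{\omega}=\Kh\setminus J(G)=\inte\Kh ,
\]
where we used Lemmas~\ref{trap} and \ref{basic}. Thus $\dist(Z,X)>0$. By (\ref{near}), there
is an $n_{0}$ such that $f_{\g,n}(Z)\subset T$ for all $\g$ and all $n\ge n_{0}$. By the chain
rule, $P$ is then contained in $T\cup\bigcup_{n<n_{0}}\bigcup_{\g}f_{\g,n}(Z)$, which is a
compact subset of $\inte\Kh\subset F(G)$. Also $\infty\in F(G)$ by (\ref{escape}). So
statement 1 holds.

\smallskip
In the remaining cases some $J_{\rho}$ is not a Jordan curve. By Lemma~\ref{jordan}, $J_{\g}$
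is then not a Jordan curve for any $\g$ in the dense set $\bigcup_{n}\sigma^{-n}(\{\rho\})$.

\smallskip\noindent Case 2: Any two of the sets $J_{\g}$ meet. Each of them is arcwise
connected, and their union is $J(G)$ by Lemma~\ref{trap}. So $J(G)$ is arcwise connected, and
statement 3 holds.

\smallskip\noindent Case 3: $J_{\alpha}\cap J_{\beta}=\emptyset$ for some $\alpha,\beta$. The
compact set $K_{\alpha}\cap K_{\beta}\supset P$ is non-empty, so it has a boundary point. After
exchanging $\alpha$ and $\beta$ if necessary, this point lies in $J_{\beta}$, and hence in
$K_{\alpha}\setminus J_{\alpha}=U_{\alpha}$. The connected set $J_{\beta}$ therefore lies in one
component of $U_{\alpha}$; that is, $J_{\beta}<J_{\alpha}$. This component is simply connected
and contains $\partial K_{\beta}$, so it contains $K_{\beta}\supset\Kh\supset P\cup T$. By
Lemma~\ref{recur}, statement 2 holds. \qed

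\medskip
\noindent{\bf Proof of Theorem~\ref{main2}:}
Now $P\subset\Kh\cap F(G)=\inte\Kh$, so $\emptyset\ne P\cup T\subset U_{\g}$ for every $\g$.
Suppose that $U_{\g}$ has $k<\infty$ components. Then its image $U_{\sigma^{n}\g}$ has
$k_{n}\le k$ components. All finite critical points of $f_{\g,n}$ lie in $U_{\g}$, so the
Riemann--Hurwitz formula gives
\[
k-1=(k_{n}-1)\deg f_{\g,n}.
\]
Since $\deg f_{\g,n}\to\infty$, we get $k=1$. Thus for each $\g$, either $J_{\g}$ is a Jordan
curve or $F_{\g}$ has infinitely many bounded components, and not both. In particular the three
statements exclude one another.

If every $J_{\g}$ is a Jordan curve, or if none is, then Theorem~\ref{main1} gives statement 1 or
statement 3 respectively. Otherwise some $J_{\alpha}$ is a Jordan curve and some $J_{\rho}$ is
not. Lemma~\ref{recur} applies to $\alpha$. It gives a neighborhood ${\cal O}$ of $\alpha$, and
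shows that $(\ast)$ holds on a typical set. For $\g$ in the dense set
$\bigcup_{n}\sigma^{-n}(\{\rho\})$, the set $F_{\g}$ has infinitely many bounded components.
Finally, the periodic sequences whose orbit meets ${\cal O}$ are dense: repeat any given word
followed by a long initial block of $\alpha$. For such a $\g$, every $J_{\sigma^{n}\g}$ is a Jordan
curve by Lemma~\ref{recur}, so $J_{\g}$ is a quasicircle by Theorem~\ref{main3}. Hence statement 2
holds. \qed

\section{Construction of an example}\label{Const}

We illustrate Theorem~\ref{main3} with a semigroup from a family considered in \cite{SIII}.

\begin{ex}
Let $\G=\{h_{1},h_{2}\}$, where $h_{1}(z)=z^{2}-1$ and $h_{2}(z)=z^{2}/100$, and let
$\rho:=(h_{1},h_{1},\ldots)$. We have $D(0,0.2)\subset K_{\rho}\subset D(0,2)$ and
$h_{2}(D(0,3))\subset D(0,0.2)$. So $K_{\rho}$ is forward invariant under $G$, and $\Kh=K_{\rho}$.
The compact set $\overline{D(0,0.1)}\cup\overline{D(-1,0.01)}\subset\inte\Kh$ is forward invariant
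and contains the critical values $0$ and $-1$. Hence $G$ is postcritically bounded and hyperbolic.

If $\omega_{1}=h_{2}$, then $\Kh\subset D(0,3)\subset U_{\omega}$. On the other hand, the points $0$
and $-1$ of the attracting cycle of $h_{1}$ lie in different components of $U_{\rho}$. By
Lemmas~\ref{recur} and \ref{jordan}, $J_{\g}$ is a Jordan curve exactly when $h_{2}$ occurs
infinitely often in $\g$. By Theorem~\ref{main3}, it is a quasicircle exactly when the blocks of
consecutive $h_{1}$'s in $\g$ have bounded length.
\end{ex}

\end{document}
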